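\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathbf g}
\newcommand{\gb}{\bar{\mathbf g}}
\newcommand{\gc}{\check{\mathbf g}}
\newcommand{\bb}{\mathbf b}
\newcommand{\uc}{\check u}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Lie}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Critical metrics of the volume functional]{Critical metrics of the volume functional on Einstein manifolds with a ball removed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct critical metrics of the volume functional, in the sense of Miao and Tam, on the complement of a ball in every closed hyperbolic manifold of dimension at least three. The same holds for every infinitesimally rigid closed Einstein manifold of negative scalar curvature. These metrics have connected boundary, and they are not locally conformally flat, not Bach-flat and not warped products. After rescaling, their boundary is as close as we wish to the standard sphere. An equivariant version gives simply connected examples on infinitely many manifolds in each even dimension $n\geq4$.
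\end{abstract}

\maketitle

\section{Introduction}

On a closed manifold, an Einstein metric of negative scalar curvature is a critical point of the volume among the metrics with the same constant scalar curvature. Miao and Tam \cite{MT1,MT2} studied the analogous problem on compact manifolds with boundary, where the metric induced on the boundary is also prescribed. Corvino, Eichmair and Miao \cite{CEM} identified the resulting equation as the obstruction to deforming scalar curvature and volume at the same time. We use the terminology of \cite{BDR}.

\begin{definition}
Let $(M^n,g)$, $n\geq3$, be a compact connected Riemannian manifold with smooth boundary, and let $f$ be a smooth function with $f^{-1}(0)=\partial M$. We call $(M,g,f)$ a Miao-Tam critical metric if
\begin{equation}\label{MT}
-(\Delta f)g+\nabla^2f-f\Ric=g.
\end{equation}
\end{definition}

The scalar curvature of such a metric is constant, the boundary is umbilic with locally constant mean curvature, and $g$ and $f$ are real analytic in the interior \cite{MT1,CEM}. The compact examples that we know from the literature are the geodesic balls in space forms, certain warped products over an interval, and $\mathbb Z_2$-quotients of the latter \cite{MT2}; see \cite{DGR} for a recent account. In dimension three they are all locally conformally flat. Miao and Tam asked which critical metrics can be bounded by a standard sphere, and they obtained the following classification.

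\begin{theorem}[Miao-Tam, {\cite[Theorem 1.2]{MT2}}]\label{thmMT}
Let $(M^n,g,f)$ be a locally conformally flat Miao-Tam critical metric with connected boundary and scalar curvature $R$. Assume that the operator $-(n-1)\Delta-R$ with Dirichlet condition is nonnegative. Then $(M,g)$ is a geodesic ball in a simply connected space form, or it is doubly covered by a warped product $I\times\Sigma$, where $I$ is an interval and $\Sigma$ is a closed manifold of constant curvature.
\end{theorem}

Barros, Di\'ogenes and Ribeiro then reached the geodesic balls from a weaker curvature assumption.

\begin{theorem}[Barros-Di\'ogenes-Ribeiro, \cite{BDR}]\label{thmBDR}
Let $(M^n,g,f)$ be a simply connected Miao-Tam critical metric whose boundary is a standard sphere. Suppose that $n=4$ and the Bach tensor vanishes, or that $n=3$ and the Bach tensor is divergence-free. Then $(M,g)$ is a geodesic ball in a simply connected space form.
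\end{theorem}

Later work leads to the same models under other hypotheses, such as parallel Ricci tensor \cite{BR1}, harmonic Weyl tensor \cite{BBB}, or nonnegative sectional curvature in dimension three \cite{BR2}. One question lies behind all these results. On a manifold bounded by a sphere, does \eqref{MT} by itself force the metric to be one of the known models? We show that the answer is negative in every dimension, and that solutions exist on a large class of manifolds.

Recall that an \emph{infinitesimal Einstein deformation} of a closed Einstein manifold is a trace-free, divergence-free solution of the linearized Einstein equation. Our main result is the following.

\begin{theorem}\label{thmA}
Let $(X^n,g_0)$, $n\geq3$, be a closed connected manifold with $\Ric=-(n-1)g_0$. Let $G$ be a finite group of isometries, possibly trivial, that fixes a point. Assume that $g_0$ has no nonzero $G$-invariant infinitesimal Einstein deformation. Then, for every sufficiently small $H>0$, the complement $M$ of an open ball in $X$ carries a Miao-Tam critical metric $(M,g,f)$ with scalar curvature $-n(n-1)$ and boundary mean curvature $H$. These metrics have the following properties.
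\begin{enumerate}
\item Let $\eps=\frac{n-2}{2(n-1)}H$. As $H\to0$, the metric $\eps^{-2}g|_{\partial M}$ converges in $C^\infty$ to the unit round metric of $\Sp^{n-1}$. At any fixed distance from the removed ball, $(g,f)$ converges in $C^\infty$ to $(g_0,\frac1{n-1})$.
\item The metric $g$ is not Bach-flat, and for $n=3$ its Bach tensor is not divergence-free. There is no open set on which $g$ is conformally flat, or on which $g$ is a warped product over an interval with $f$ a function on that interval.
\end{enumerate}
\end{theorem}

Einstein metrics of negative sectional curvature have no infinitesimal Einstein deformations when $n\geq3$, by a theorem of Koiso \cite{K1} (see \cite[Section 12.H]{Besse}). Taking $G$ trivial, we obtain the next statement.

\begin{corollary}\label{corA}
Let $X$ be any closed hyperbolic manifold of dimension $n\geq3$. The complement of a ball in $X$ carries uncountably many pairwise non-homothetic Miao-Tam critical metrics, none of them Bach-flat. In particular, infinitely many compact $3$-manifolds with boundary $\Sp^2$ carry Miao-Tam critical metrics that are not locally conformally flat.
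\end{corollary}

The group $G$ lets us use Einstein metrics that are not rigid. This yields examples with the topology assumed in Theorem \ref{thmBDR}.

\begin{theorem}\label{thmB}
In each even dimension $n\geq4$ there are infinitely many pairwise non-homeomorphic simply connected compact manifolds $M$ with $\partial M=\Sp^{n-1}$ and the following property. Every $C^\infty$ neighborhood of the unit round metric contains the boundary metric of a Miao-Tam critical metric on $M$ which is not Bach-flat.
\end{theorem}

So, once the Bach-flat hypothesis is dropped, a simply connected critical $4$-manifold whose boundary is almost round need not be a ball, even topologically. Our examples all have negative scalar curvature. We do not produce an exactly round boundary, and we do not decide whether the $3$-ball carries critical metrics other than geodesic balls.

The construction starts from the remark that $(g_0,\frac1{n-1})$ solves \eqref{MT} on the closed manifold $X$. We create a boundary by inserting a small Schwarzschild horizon at a point $p$. The closest earlier works are those of LeFloch and Rozoy \cite{LR1,LR2} and of McCormick \cite{McC}. They glue small horizons into de Sitter and Schwarzschild-de Sitter space, and obtain three-dimensional static vacuum metrics with disconnected boundary. Like \cite{McC}, we add a circle and use DeTurck's gauge \cite{DeT}.

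Two difficulties here have no counterpart in those papers. First, the right-hand side of \eqref{MT} makes the Ricci tensor of the $(n+1)$-dimensional metric unbounded along the horizon. We remove this singularity by a conformal change that depends on the unknown, and recover smoothness at the end. Second, the background potential is constant, so it does not tell us where to put the horizon. We choose $p$ as a critical point of a reduced functional, in the way that Pacard and Xu \cite{PX} locate small constant mean curvature spheres.

\section{Preliminaries and Key Lemmas}

We fix $X$, $g_0$ and $G$ as in Theorem \ref{thmA}, and a connected component $Z$ of the fixed set of $G$. It is a closed totally geodesic submanifold, possibly a point. We write $\Delta=\tr\nabla^2$, $\delta^*\omega=\frac12\Lie_{\omega^\sharp}g$ and $\beta h=-\dv h+\frac12d\tr h$. The Lichnerowicz Laplacian is $\Delta_L=\nabla^*\nabla+\cdots$. For any metric,
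\begin{equation}\label{standard}
D\Ric(h)+\delta^*\beta h=\tfrac12\Delta_Lh,\qquad 2\beta\delta^*\omega=\nabla^*\nabla\omega-\Ric(\omega).
\end{equation}
On $X$ let $\Delta_E=\Delta_L+2(n-1)$. The trace and the divergence intertwine $\Delta_L$ with the nonnegative Hodge Laplacian. Hence every element of $\ker\Delta_E$ is trace-free and divergence-free, and our hypothesis says that $\Delta_E$ is injective on $G$-invariant tensors.

If $(g,u)$ solves
\begin{equation}\label{ueq}
\nabla^2u-u\Ric=(nu-1)g,\qquad\Delta u=n(u-1),
\end{equation}
then $R=-n(n-1)$ and $f=u/(n-1)$ solves \eqref{MT}. Where $u>0$, set $\g=g+u^2d\tau^2$. By the warped product formulas, \eqref{ueq} is equivalent to the vanishing of
\begin{equation}\label{Fdef}
\F(\g)=\Ric(\g)+n\g-\frac1u\big(\g+(n-1)u^2d\tau^2\big).
\end{equation}
In particular $\F(g_0+d\tau^2)=0$.

We shall twice use the structure equations of a metric $g=\ell^2dt^2+g_t$. Let $\mathsf n=\ell^{-1}\partial_t$, $A=\frac1{2\ell}g_t^{-1}g_t'$ and $\HH=\tr A$. Let $\top$ denote restriction to the level sets of $t$, with symmetric tensors viewed as endomorphisms. Then, for $u=u(t)$,
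\begin{equation}\label{structure}
\begin{gathered}
\Ric(\mathsf n,\mathsf n)=-\ell^{-1}(\HH'+\Delta_{g_t}\ell)-|A|^2,\qquad \Ric(\mathsf n,\cdot)^\top=\dv_{g_t}A-d\HH,\\
\Ric^\top=\Ric(g_t)-\ell^{-1}(A'+\nabla^2_{g_t}\ell)-\HH A,\qquad (\nabla^2u)^\top=\frac{u'}\ell A,\\
\nabla^2u(\mathsf n,\mathsf n)=\frac1\ell\Big(\frac{u'}\ell\Big)',\qquad\nabla^2u(\mathsf n,\cdot)^\top=d\Big(\frac{u'}\ell\Big)^\top.
\end{gathered}
\end{equation}

We next describe the model for the boundary. For $x\in\R^n$ write $r=|x|$ and $\theta=x/r$, and let $g_{\Sp}$ be the unit round metric. Given $\eps>0$, put $V=1-(\eps/r)^{n-2}$ and $k=\frac{n-2}{2\eps}$. The Riemannian Schwarzschild metric is
\[
\bb=V^{-1}dr^2+r^2g_{\Sp}+Vd\tau^2,\qquad r\geq\eps,\quad\tau\in\R/\tfrac{2\pi}k\mathbb Z.
\]
It is a smooth Ricci-flat metric on $\mathcal S=\mathbb D^2\times\Sp^{n-1}$, where $(\rho,k\tau)$, with $\rho=\sqrt V$, are polar coordinates on the open unit disk $\mathbb D^2$. We call $\{r=\eps\}$ the \emph{axis}. The group $O(2)$ acts by $\tau\mapsto\pm\tau+c$, and \emph{invariant} will always mean $O(2)$-invariant.

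Let $\eps=1$ for a moment. The function $\psi(r)\,a\cdot\theta$, with $a\in\R^n$, is harmonic if $(r^{n-1}V\psi')'=(n-1)r^{n-3}\psi$. The solution that is regular and positive at $r=1$ is increasing. The exponents at the regular singular point $r=\infty$ are $1$ and $1-n$, so we can normalize it by $\psi=r+O(r^{3-n})$. For general $\eps$ set $y_a=\eps\psi(r/\eps)\,a\cdot\theta$. Then
\begin{equation}\label{ya}
\nabla y_a=a+O\big(|a|(\eps/r)^{n-2}\big),\qquad\nabla^2y_a=O\big(|a|\eps^{n-2}r^{1-n}\big).
\end{equation}
The tensor $\nabla^2y_a$ is trace-free and divergence-free, and $\Delta_L\nabla^2y_a=0$. Its $d\tau^2$ component is nonzero wherever $r>\eps$ and $a\cdot\theta\neq0$.

From now on $\mu=\frac14$. The first lemma is a form of the perturbative uniqueness of the Schwarzschild metric, which was obtained by mode analysis in \cite{IK,Kod}. We give a direct proof, using the level sets of the potential as in Israel's work \cite{Isr}.

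\begin{lemma}\label{kernel}
Let $\eps=1$. If $h$ is an invariant symmetric $2$-tensor on $\mathcal S$ with $\Delta_Lh=0$ and $|h|=O(r^{-\mu})$, then $h=\nabla^2y_a$ for some $a\in\R^n$.
\end{lemma}

\begin{proof}
By elliptic estimates, the asymptotic bounds below may be differentiated. From \eqref{standard} we get $\nabla^*\nabla\beta h=0$. So $\beta h=0$ by the maximum principle, and $D\Ric(h)=0$. Let $t$ be the distance to the axis and $u=\sqrt V$, so that $r'=u$ and $u'=\frac{n-2}2r^{1-n}$. Write $h=\dot g+2u\dot u\,d\tau^2$. Then $(\dot g,\dot u)$ solves the linearization of the static equations $u\Ric=\nabla^2u$, $\Delta u=0$.

\emph{Normal form.} The linearization of $\Delta u=0$ gives $\Delta\dot u=O(r^{-n-\mu})$. Since $\dot u\to0$, it follows that $\dot u=c'r^{2-n}+O(r^{2-n-\mu})$ for a constant $c'$. The vector field
\[
\xi_1=(\dot u/u')\,\partial_t=\big(cr+O(r^{1-\mu})\big)\partial_t,\qquad c=\tfrac{2c'}{n-2},
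\]
is smooth on $\mathcal S$, and $h-\Lie_{\xi_1}\bb$ has no $d\tau^2$ component. Choose vector fields $\xi_2(t)$ on $\Sp^{n-1}$ with $r^2g_{\Sp}(\xi_2',\cdot)=(h-\Lie_{\xi_1}\bb)(\partial_t,\cdot)^\top$. The right-hand side is odd in $t$, so $\xi_2$ is smooth on $\mathcal S$. Moreover $|\xi_2'|_{g_{\Sp}}=O(r^{-1-\mu})$, and
\[
h-\Lie_{\xi_1+\xi_2}\bb=2\nu\,dt^2+r^2\sigma(t),
\]
where $\sigma(t)$ is a tensor on $\Sp^{n-1}$ and $\nu=-c+O(r^{-\mu})$. On the axis, an invariant tensor restricts to a multiple of the metric on the normal plane. Hence $\nu=0$ for $t=0$.

\emph{The function $\nu$ vanishes.} By \eqref{structure}, the equation $\Delta u=0$ and the normal component of $u\Ric=\nabla^2u$ read
\[
\ell\HH=\frac{\ell'}\ell-\frac{u''}{u'},\qquad \HH'+\Delta_{g_t}\ell+\ell|A|^2=\frac{u'}u\HH.
\]
In the background, $\ell=1$ and $\HH=(n-1)r'/r$. The first equation linearizes to $\dot\HH=\nu'-\HH\nu$. We insert this in the linearization of the second one. The terms of order zero in $\nu$ cancel by the background equation, and we are left with
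\[
\nu''-\Big(\frac{u'}u+(n-3)\frac{r'}r\Big)\nu'+r^{-2}\Delta_{\Sp}\nu=0.
\]
The spherical mean $\bar\nu$ therefore satisfies $\bar\nu'=Cur^{n-3}$. It is bounded and vanishes at $t=0$, so $\bar\nu\equiv0$ and $c=0$. Now $\nu$ vanishes at $t=0$ and at infinity, and the maximum principle gives $\nu\equiv0$.

\emph{The tensor $\sigma$ can be removed.} We now have $\tr\sigma'=2\dot\HH=0$, and the mixed component of the static equation gives $\dv\sigma'=0$. Hence, in the York decomposition $\sigma=\sigma^{TT}+\Lie_Yg_{\Sp}+\phi g_{\Sp}$, we may take $Y$ and $\phi$ independent of $t$. The tangential component of the static equation linearizes to
\[
(ur^{n-1}\sigma')'=2ur^{n-3}\big(D\Ric_{g_{\Sp}}(\sigma)-(n-2)\sigma\big).
\]
Its trace gives $\Delta_{\Sp}\phi+(n-1)\phi=0$, so $\phi g_{\Sp}=-\nabla^2\phi$ is also a Lie derivative. Adding a fixed vector field to $\xi_2$, we may assume that $\sigma=\sigma^{TT}$. Then
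\[
(ur^{n-1}\sigma')'=ur^{n-3}(\nabla^*\nabla+2)\sigma .
\]
Since $u(0)=0$, this shows that $\|\sigma(t)\|_{L^2(\Sp^{n-1})}^2$ is nondecreasing. On the other hand, $\xi_1$ and $\xi_2$ contribute only multiples of $g_{\Sp}$ and Lie derivatives to $\sigma$. So $\sigma$ is the transverse trace-free part of $r^{-2}h^\top$, which tends to zero. Thus $\sigma=0$.

\emph{Conclusion.} We have $h=\Lie_\xi\bb$ with $\xi=\xi_1+\xi_2$ and $|\xi_1|=O(r^{1-\mu})$. As $t\to\infty$, $\xi_2(t)$ converges to a vector field on $\Sp^{n-1}$, which is Killing because $h$ decays. After subtracting it, $|\xi|=O(r^{1-\mu})$. Also $\nabla^*\nabla\xi=\beta h=0$. The Cartesian components of $\xi$ thus grow sublinearly and have Euclidean Laplacian $O(r^{-2-\mu})$, so $2\xi$ tends to a constant vector $a$. The maximum principle gives $2\xi=\nabla y_a$, that is, $h=\nabla^2y_a$.
\end{proof}

We turn to the approximate solution. Fix $r_0>0$ smaller than a quarter of the injectivity radius of $X$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Given $p\in Z$, let $x$ be normal coordinates at $p$. Let $M=X\setminus B_\eps(p)$, and let $N$ be obtained from $M\times(\R/\frac{2\pi}k\mathbb Z)$ by collapsing the circles over $\partial M$. Identifying $\{r<r_0\}\subset N$ with the same region of $\mathcal S$ makes $N$ a smooth closed manifold, on which $O(2)\times G$ acts. Set
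\[
\gb=\chi(r/\sqrt\eps)\,\bb+\big(1-\chi(r/\sqrt\eps)\big)(g_0+d\tau^2),\qquad w=\min\{d_{g_0}(p,\cdot),r_0\}.
\]
On $\{\sqrt\eps\leq r\leq2\sqrt\eps\}$, both $\bb$ and $g_0+d\tau^2$ differ from $dx^2+d\tau^2$ by $O(\sqrt\eps)$, and each derivative costs a factor $r^{-1}$.

Below, $\eps$ is small and constants do not depend on $\eps$ or $p$. Norms and operators refer to $\gb$ unless another metric is indicated, and $\int$ stands for $\frac k{2\pi}\int_N(\cdot)\,dV$. Fix $q>n+1$. For $s=2^i\eps\leq r_0$, $i\geq0$, let $\Omega_s=\{s\leq w\leq2s\}$, and define for invariant tensors
\[
\|h\|_{j,\gamma}=\max_s\sum_{i=0}^js^{\gamma+i}\Big(s^{-n}\int_{\Omega_s}|\nabla^ih|^q\Big)^{1/q}.
\]
The rescaled metrics $s^{-2}\gb$ on $\Omega_s$ have uniformly bounded geometry, once the circle is unwound for $s\geq2\eps$. So Sobolev inequalities and interior elliptic estimates hold uniformly. In particular,
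\[
w^\gamma(|h|+w|\nabla h|)\leq C\|h\|_{2,\gamma},\qquad w^\gamma|h|\leq C\|h\|_{1,\gamma}.
\]

A solution of $\F(\g)=0$ has Ricci curvature of order $1/u$ near the axis, so it cannot be of class $W^{2,q}$. We build the singularity into the ansatz. For a small invariant $h\in W^{2,q}$, put
\begin{equation}\label{ansatz}
\gc=\gb+h,\qquad\uc=|\partial_\tau|_{\gc},\qquad\varphi=-k^{-2}\chi(r/2\eps)\,\uc,\qquad\g=e^{2\varphi}\gc .
\end{equation}
The metric $\g$ is Lipschitz on $N$, and off the axis it has the form $g+u^2d\tau^2$ with $u>0$. Our gauged operator is
\[
\PP(h)=\F(\g)+\delta^*_{\g}\beta_{\gb}h .
\]

\begin{lemma}\label{smooth}
For a small constant $c>0$, both $\F(\g)$ and $\PP(h)$ are smooth maps from $\{\|h\|_{2,\mu}<c\eps^\mu\}$ to $L^q$, and the following hold.
\begin{enumerate}
\item After rescaling $\{r\leq8\eps\}$ to the case $\eps=1$,
\[
\PP(h)=\Ric(\bb+h)+\delta^*_{\bb+h}\beta_{\bb}h+\eps^2\mathcal N(\eps,h),
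\]
where $\mathcal N:\R\times W^{2,q}\to L^q$ is smooth near $(0,0)$.
\item $\|\PP(0)\|_{0,\mu+2}\leq C\eps^{1/2}$ and $\|D^2\PP(h)(h_1,h_2)\|_{0,\mu+2}\leq C\eps^{-\mu}\|h_1\|_{2,\mu}\|h_2\|_{2,\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) only the region $r\leq2\eps$, where $\varphi=-k^{-2}\uc$, needs an argument. We compute there with respect to $\gc$. Let $K=\partial_\tau$, $e=K/\uc$ and $\vartheta=\uc\,d\tau$. Let $Q=-\uc\,\mathrm{Rm}(\cdot,e,\cdot,e)$, which is the horizontal part of $\nabla^2\uc$. Then $\nabla^2\uc=Q+\uc^{-1}|d\uc|^2\vartheta^2$. The formula for the Ricci tensor under a conformal change gives
\begin{align*}
\F(\g)={}&\Ric(\gc)+ne^{2\varphi}\gc+k^{-2}\big((n-1)Q+(\tr Q)\gc\big)+(n-1)\big(d\varphi^2-|d\varphi|^2\gc\big)\\
&+\Big(\frac{|d\uc|^2-k^2}{k^2\uc}+\frac{1-e^\varphi}{\uc}\Big)\big(\gc+(n-1)\vartheta^2\big).
\end{align*}
The quantities $e$, $\vartheta$, $\uc/\rho$ and $d\uc=\langle\nabla K,e\rangle$ are pointwise smooth functions of $h$, of its first derivatives, and of the bounded vector field $K/\rho$. So they depend smoothly on $h$, with values in $L^\infty$. The same is true of $(1-e^\varphi)/\uc$, and $Q$ depends smoothly on $h$ with values in $L^q$.

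It remains to consider $|d\uc|^2-k^2=\frac12|\nabla K|^2-k^2$, which depends smoothly on $h$ with values in the algebra $W^{1,q}$. At a point of the axis, $\nabla K$ generates the rotation of the normal plane with angular speed $k$, whatever the invariant metric. Hence this function vanishes on the axis. As $q>2$, Hardy's inequality shows that division by $\rho$ maps such functions boundedly from $W^{1,q}$ to $L^q$.

Finally, $\delta^*_{\g}\omega-\delta^*_{\gc}\omega$ is bilinear in $\omega$ and $d\varphi$. After rescaling, every term other than $\Ric(\gc)$ and $\delta^*_{\gc}\beta_{\gb} h$ carries a factor $\eps^2$. This proves (1).

On $\{r\geq4\eps\}$ we have $\g=\gc$ and $u$ is bounded below. There $\PP$ is a quasilinear operator with uniformly controlled coefficients at the scale $w$. Together with (1) and $w^{-\mu}\leq\eps^{-\mu}$, this gives the bound on $D^2\PP$. Moreover, $\PP(0)$ is $O(1)$ on $\{r\leq\sqrt\eps\}$, it is $O(\sqrt\eps\,r^{-2})$ on $\{\sqrt\eps\leq r\leq2\sqrt\eps\}$, and it vanishes elsewhere. This gives the first bound in (2).
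\end{proof}

For $\g$ as in \eqref{ansatz} and symmetric $2$-tensors $E$, $E'$ we write
\[
[E,E']=\int\Big(\langle E,E'\rangle-\frac12\tr E\,\tr E'\Big),\qquad
\mathcal A(\g)=\int\Big(R_{\g}+n(n-1)-\frac{2(n-1)}u\Big),
\]
where all the terms and the volume form are those of $\g$. The integrand of $\mathcal A$ equals $\tr\F(\g)-2n+2/u$, and $1/\rho$ is integrable. So $\mathcal A$ is a smooth function of $\gc\in W^{2,q}$.

\begin{lemma}\label{variation}
Along a differentiable family of invariant metrics $\gc\in W^{2,q}$ we have $\dot{\mathcal A}=-[\F(\g),\dot\g]$. Moreover, $[\F(\g),\Lie_Y\g]=0$ for every invariant Lipschitz vector field $Y$.
\end{lemma}

\begin{proof}
By density we may assume that $\gc$, its variation and $Y$ are smooth. From \eqref{Fdef},
\[
\F-\frac12(\tr\F)\g=\Ric(\g)-\frac12R_{\g}\,\g-\frac{n(n-1)}2\g+\frac{n-1}ug .
\]
Since $\int u^{-1}=\mathrm{Vol}(M,g)$, the first assertion is the usual variation of the Einstein-Hilbert functional, up to a boundary term on a thin tube around the axis. This term tends to zero with the radius of the tube, because $\dot\g$ has bounded first derivatives.

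If $Y$ is supported away from the axis, the second assertion follows from the Bianchi identity and from $\int_M\dv_gY\,dV_g=0$. In general we cut $Y$ off near the axis. The axis has codimension two and $\F\in L^q$ with $q>2$, so the error tends to zero.
\end{proof}

The tensors $\nabla^2y_a$ obstruct a uniform inverse of $L=D\PP(0)$. Fix a nonzero smooth function $\eta\geq0$ supported in $(2,3)$, and put $\zeta_a=\eps^{-1}\eta(r/\eps)\nabla^2y_a$. By scaling and $O(n)$-symmetry, there is $c_0>0$ such that
\begin{equation}\label{zeta}
\|\zeta_a\|_{0,\gamma}\leq C\eps^{\gamma-2}|a|,\qquad\int\langle\zeta_a,\nabla^2y_b\rangle=c_0\,\eps^{n-3}\,a\cdot b .
\end{equation}
Let $\mathcal B$ be the space of $O(2)\times G$-invariant symmetric tensors $h\in W^{2,q}$ with $\int\langle h,\zeta_b\rangle=0$ for all $b\in\R^n$. By $G$-invariance, only the conditions with $b\in T_pZ$ are nontrivial.

\begin{lemma}\label{linear}
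The following hold for all small $\eps$.
\begin{enumerate}
\item The map $(h,a)\mapsto Lh-\zeta_a$ is an isomorphism from $\mathcal B\times T_pZ$ onto the $O(2)\times G$-invariant symmetric tensors in $L^q$, and
\[
\|h\|_{2,\mu}+\eps^\mu|a|\leq C\|Lh-\zeta_a\|_{0,\mu+2}.
\]
\item Let $0<\gamma<n-2$, and let $F_0$, $F_1$ be invariant tensors in $L^q$. Suppose that an invariant $1$-form $\omega\in W^{1,q}$ satisfies
\[
\int\big(\langle\nabla\omega,\nabla Y\rangle-\Ric(\omega,Y)\big)=\int\big(\langle F_1,\nabla Y\rangle+\langle F_0,Y\rangle\big)
\]
for all smooth invariant $Y$. Then $\|\omega\|_{1,\gamma}\leq C_\gamma\big(\|F_1\|_{0,\gamma+1}+\|F_0\|_{0,\gamma+2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{standard} and Lemma \ref{smooth}, $L=\frac12\Delta_L+\mathcal R$. On $\{r\leq4\eps\}$ the operator $\mathcal R$ has norm $O(\eps^2)$ from $\|\cdot\|_{2,\mu}$ to $\|\cdot\|_{0,\mu+2}$. Elsewhere it has order zero and bounded coefficients. Interior estimates therefore give, for $0\leq\lambda\leq1$,
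\begin{equation}\label{apriori}
\|h\|_{2,\mu}\leq C\big(\|(\tfrac12\Delta_L+\lambda\mathcal R)h\|_{0,\mu+2}+\sup w^\mu|h|\big).
\end{equation}
So these operators are semi-Fredholm, and their common index is that of $\Delta_L$, namely zero. The map in (1) then has index zero too, and it suffices to prove the estimate.

Suppose that the estimate fails. Then there are $\eps_j\to0$, $p_j\to p_\infty$ in $Z$, and $(h_j,a_j)$ with
\[
\|h_j\|_{2,\mu}+\eps_j^\mu|a_j|=1,\qquad\|Lh_j-\zeta_{a_j}\|_{0,\mu+2}\to0 .
\]
We pass to subsequences freely. The limits below hold weakly in $W^{2,q}_{\rm loc}$ and strongly in $C^1_{\rm loc}$.

First rescale by $\eps_j$. The pairs $\eps_j^\mu(h_j,a_j)$ converge to a pair $(h_\infty,a_\infty)$ on $\mathcal S$ with $|h_\infty|\leq Cr^{-\mu}$ and $\frac12\Delta_Lh_\infty=\zeta_{a_\infty}$. Pair this equation with $\nabla^2y_{a_\infty}$ and integrate by parts. The boundary terms vanish by \eqref{ya}, so $a_\infty=0$ by \eqref{zeta}. Lemma \ref{kernel} and the orthogonality conditions then give $h_\infty=0$.

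Consequently $\|Lh_j\|_{0,\mu+2}\to0$ and $\|h_j\|_{2,\mu}\to1$. By \eqref{apriori}, there are points $x_j$ at which $w^\mu|h_j|\geq c>0$. Put $s_j=w(x_j)$. We have just seen that $s_j/\eps_j\to\infty$, and two cases remain.

If $s_j\to0$, rescaling by $s_j$ produces a nonzero tensor on $\R^n\setminus\{0\}$ whose components are harmonic and bounded by $Cr^{-\mu}$. This is impossible, since $0<\mu<n-2$.

If $s_j$ stays away from zero, then $h_j$ converges to a nonzero $G$-invariant tensor $h'+2\phi\,d\tau^2$ on $X\setminus\{p_\infty\}$, bounded by $Cw^{-\mu}$. It lies in the kernel of the gauged linearization of \eqref{Fdef} at $g_0+d\tau^2$, which is
\[
h'+2\phi\,d\tau^2\longmapsto\tfrac12\Delta_Eh'+\phi\,g_0+(-\Delta\phi+n\phi)\,d\tau^2 .
\]
The singularity at $p_\infty$ is removable because $\mu<n-2$. The last term gives $\phi=0$, and then our hypothesis gives $h'=0$. This contradiction proves (1).

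For (2) we argue in the same way. The interior $W^{1,q}$ estimates for equations in divergence form bound $\|\omega\|_{1,\gamma}$ by the right-hand side plus $C\sup w^\gamma|\omega|$. If the claim failed, we would obtain, as a $C^0_{\rm loc}$ limit, a nonzero solution of one of the following problems:
\begin{itemize}
\item $\nabla^*\nabla\omega=0$ on $\mathcal S$, with $|\omega|\leq Cr^{-\gamma}$;
\item $\nabla^*\nabla\omega=0$ on $\R^n\setminus\{0\}$, with $|\omega|\leq Cr^{-\gamma}$;
\item $\nabla^*\nabla\omega+(n-1)\omega=0$ on $X\setminus\{p_\infty\}$, with $|\omega|\leq Cw^{-\gamma}$.
\end{itemize}
The point singularities are removable since $\gamma<n-2$. In each case the maximum principle for $|\omega|^2$ gives $\omega=0$.
\end{proof}

The last lemma recovers smoothness up to the boundary. Its first half uses Angenent's parameter trick \cite{Ang}.

\begin{lemma}\label{regular}
Suppose that $\F(\g)=0$, $\beta h=0$ and $\|h\|_{2,\mu}\leq C\eps^{1/2}$. If $\eps$ is small, then $g$ and $u$ are smooth up to $\partial M$ in suitable collar coordinates. The boundary has outward mean curvature $(n-1)/k$, and $\eps^{-2}g|_{\partial M}\to g_{\Sp}$ in $C^\infty$ as $\eps\to0$.
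\end{lemma}

\begin{proof}
Off the axis, $\PP(h)=0$ is a quasilinear elliptic system, so $h$ is smooth there. Rescale as in Lemma \ref{smooth}(1). As $\eps\to0$, the rescaled $h$ tends to zero in $W^{2,q}(\{r\leq2\})$, and hence in $C^\infty_{\rm loc}(\{1<r<2\})$.

Fix $r_1\in(1,2)$ so close to $1$ that $\Delta_L$, with Dirichlet condition, is invertible on the thin tube $D=\{r\leq r_1\}$. Write $h=h'+h''$, where $h''$ is $h$ times a fixed radial cutoff that vanishes near the axis and equals $1$ near $\partial D$. Let $Z_1,\dots,Z_m$ consist of a basis of the rotation fields of $\Sp^{n-1}$ and of one radial field, equal to $\rho\partial_\rho$ near the axis and to zero near $\partial D$. They span a Lie algebra. Let $\Psi_z$ be the time-one flow of $\sum z_iZ_i$. It preserves $D$ and commutes with $O(2)$.

Define $\PP_z$ on $D$ like $\PP$, but with background $\Psi_z^*\bb$. The proof of Lemma \ref{smooth} shows that it is smooth in $(\eps,z,h)$, and $\PP_z(0)=0$ when $\eps=0$. By the implicit function theorem, the small solutions of $\PP_z(h_1+h_2)=0$ with $h_1|_{\partial D}=0$ are given by a smooth map $h_1=\mathcal I(\eps,z,h_2)$ with $\mathcal I(0,z,0)=0$. Since $\PP_z(\Psi_z^*h)=\Psi_z^*\PP(h)=0$, we conclude that
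\[
\Psi_z^*h'=\mathcal I(\eps,z,\Psi_z^*h'').
\]
As $h''$ is smooth, the right-hand side is a smooth function of $z$ with values in $W^{2,q}$. Its derivatives at $z=0$ tend to zero with $\eps$. Thus all iterated Lie derivatives of $h$ along the $Z_i$ belong to $W^{2,q}(D)\subset C^1(D)$ and tend to zero. This proves the convergence of the boundary metric.

We return to the original scale. Let $\mathcal C^j$ denote the functions of $(\rho,\theta)$ all of whose iterated derivatives along $\rho\partial_\rho$ and along $\Sp^{n-1}$ are of class $C^j$ up to $\rho=0$. We have shown that the components of $g$ lie in $\mathcal C^1$, and that $u=\rho v$ with $0<v\in\mathcal C^1$. The change of variable $t=\rho v$ preserves $\mathcal C^0$, and the level sets of $u$ are graphs $\rho=\rho(t,\theta)$ of class $\mathcal C^1$. Therefore their induced metrics, their shape operators, the function $\ell=1/|\nabla u|$ and the $\theta$-components of $\nabla u/|\nabla u|^2$ all belong to $C^0([0,t_0];C^\infty(\Sp^{n-1}))$.

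Transporting $\theta$ along the flow of $\nabla u/|\nabla u|^2$ preserves this last class. It puts the solution in the form $g=\ell^2dt^2+g_t$, $u=t$. For $t>0$, equations \eqref{ueq} and \eqref{structure} give
\[
g_t'=2\ell\,g_tA,\qquad(1/\ell)'=n(t-1)\ell-\HH,\qquad(tA)'=-\ell I+tJ,
\]
where $J=\ell\big(\Ric(g_t)-\HH A+nI\big)-\nabla^2_{g_t}\ell$. Since $A$ is bounded, the last equation integrates to
\begin{equation}\label{Aint}
A(t)=-\Big(\int_0^1\ell(\lambda t)\,d\lambda\Big)I+\frac1t\int_0^tsJ(s)\,ds .
\end{equation}
Suppose that $g_t$, $\ell$ and $A$ are $C^j$ in $t$ with values in $C^\infty(\Sp^{n-1})$. Then so is $J$, and the first two equations show that $g_t$ and $\ell$ are $C^{j+1}$. The derivative of the last term in \eqref{Aint} is $J(t)-\int_0^1\lambda J(\lambda t)\,d\lambda$, so $A$ is $C^{j+1}$ as well. By induction, $g$ is smooth up to $t=0$.

Finally, $\varphi=0$ and $|d\uc|=k$ on the axis, so $\ell=1/k$ there. By \eqref{Aint}, $A(0)=-I/k$ with respect to the inward normal.
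\end{proof}

\section{Proof of the Results}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}
\emph{Step 1. The equation modulo the obstruction.} For each $p\in Z$ we solve
\begin{equation}\label{modified}
\PP(h)=\zeta_a,\qquad(h,a)\in\mathcal B\times T_pZ .
\end{equation}
Using Lemma \ref{linear}(1), write \eqref{modified} as a fixed point problem on the ball $\|h\|_{2,\mu}+\eps^\mu|a|\leq\eps^{1/3}$. By Lemma \ref{smooth}(2), the resulting map has Lipschitz constant $O(\eps^{1/12})$, and it sends the origin to a point of norm $O(\eps^{1/2})$. Hence there is a unique solution in this ball, and
\begin{equation}\label{small}
\|h\|_{2,\mu}\leq C\eps^{1/2},\qquad|\g-\gb|+w|\nabla(\g-\gb)|\leq C\eps^{1/4}.
\end{equation}
The linearization of \eqref{modified} at this solution also satisfies the estimate of Lemma \ref{linear}(1).

\emph{Step 2. The gauge term is controlled by $a$.} Let $\omega=\beta h$, so that $\F(\g)=\zeta_a-\delta^*_{\g}\omega$. By Lemma \ref{variation},
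\[
[\delta^*_{\g}\omega,\delta^*_{\g}Y]=[\zeta_a,\delta^*_{\g}Y]
\]
for every smooth invariant $1$-form $Y$. With $\gb$ in place of $\g$, the left-hand side would be $\frac12\int(\langle\nabla\omega,\nabla Y\rangle-\Ric(\omega,Y))$, by \eqref{standard}. In view of \eqref{small}, $\omega$ satisfies the equation in Lemma \ref{linear}(2) with
\[
|F_1|+w|F_0|\leq C|\zeta_a|+C\eps^{1/4}\big(|\nabla\omega|+w^{-1}|\omega|\big).
\]
Take $\gamma=n-2-\frac18$. Absorbing the last term and using \eqref{zeta}, we obtain
\begin{equation}\label{omega}
\|\omega\|_{1,\gamma}\leq C\eps^{\gamma-1}|a|.
\end{equation}
In particular, $a=0$ implies $\omega=0$ and $\F(\g)=0$.

Since $n-2-\gamma>0$, we may sum over the sets $\Omega_s$ to get
\begin{equation}\label{L1}
\int w^{-1}\big(|\F(\g)|+|\zeta_a|+|\nabla\omega|+w^{-1}|\omega|\big)\leq C\eps^{n-3-1/8}|a|.
\end{equation}
Thus a tensor of size $O(\eps^{1/4}w^{-1})$ contributes only $O(\eps^{n-3+1/8}|a|)$ when it is paired with $\F(\g)$.

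\emph{Step 3. Moving the point.} Let $\mathcal A(p)$ be the value of $\mathcal A$ on the metric $\g$ of Step 1. By uniqueness, it does not depend on the choice of normal coordinates at $p$. For small $z\in T_pZ$, let $\Pi_z$ be parallel transport along the geodesic from $p$ to $\exp_pz$. Define a diffeomorphism of $X$ by
\[
\Phi_z(\exp_px)=\exp_{\exp_p(\lambda z)}(\Pi_{\lambda z}x),\qquad\lambda=\chi(|x|/r_0),
\]
on $B_{2r_0}(p)$, and by the identity elsewhere. It commutes with $G$, and it carries normal coordinates at $p$ to normal coordinates at $\exp_pz$ on the ball of radius $r_0$.

Pulling back by $\Phi_z$ turns problem \eqref{modified} at $\exp_pz$ into the same problem on the fixed manifold $N$, with $g_0$ replaced by $\Phi_z^*g_0$. The metric $\bb$, the tensors $\zeta_a$ and the space $\mathcal B$ do not change. By the implicit function theorem, the solution is a smooth function of $z$. Hence $\mathcal A$ is a smooth function on the closed manifold $Z$. From now on, $p$ is a point where it attains its maximum.

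We claim that $a=0$ at this point. Suppose not, and let $v=a/|a|\in T_pZ$. A dot will denote the derivative at $z=0$ in the direction $v$. Put $Y=\dot\Phi$. We have $Y(p)=v$, and $\Phi_z^*g_0=dx^2+O(r^2)$ for every $z$. Therefore
\[
Y=v+O(r),\qquad\Lie_Yg_0=O(r^2),\qquad\dot{\gb}=\big(1-\chi(r/\sqrt\eps)\big)\Lie_Yg_0,
\]
with the corresponding bounds on derivatives.

The operator $\PP$ depends on $z$ only where $r\geq\sqrt\eps$. The tensor $\dot\PP(0)$ is bounded and supported in $\{\sqrt\eps\leq r\leq2\sqrt\eps\}$, and $\|\dot\PP(h)-\dot\PP(0)\|_{0,\mu+2}\leq C\|h\|_{2,\mu}$. Differentiating \eqref{modified}, we get $\|\dot h\|_{2,\mu}\leq C\eps^{1/2}$. Hence
\begin{equation}\label{gdot}
\dot\g=\big(1-\chi(r/\sqrt\eps)\big)\Lie_Yg_0+O(\eps^{1/4}).
\end{equation}

\emph{Step 4. The obstruction vanishes.} We compare $\dot\g$ with the Lie derivative of $\g$ along the smooth invariant vector field
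\[
\tilde Y=\chi(r/\sqrt\eps)\,\nabla y_v+\big(1-\chi(r/\sqrt\eps)\big)Y,
\]
where the derivatives of $y_v$ are taken with respect to $\bb$. This field satisfies $|\tilde Y|+w|\nabla\tilde Y|\leq C$. The tensor $\Lie_{\tilde Y}\gb$ equals $2\nabla^2y_v$ for $r\leq\sqrt\eps$, and it equals $\Lie_Yg_0$ for $r\geq2\sqrt\eps$. In between, $\tilde Y=v+O(\sqrt\eps)$ by \eqref{ya}, so $\Lie_{\tilde Y}\gb=O(\sqrt\eps\,w^{-1})$.

Let $\chi_*=\chi(2r/\sqrt\eps)$, which is supported where $\gb=\bb$. By \eqref{ya}, $\nabla^2y_v=O(\sqrt\eps\,w^{-1})$ wherever $\chi_*\neq1$. Combining these facts with \eqref{small} and \eqref{gdot}, we find
\[
\Lie_{\tilde Y}\g-\dot\g=2\chi_*\nabla^2y_v+O(\eps^{1/4}w^{-1}).
\]
By Lemma \ref{variation} and the choice of $p$, both $[\F(\g),\Lie_{\tilde Y}\g]$ and $[\F(\g),\dot\g]$ vanish. So \eqref{L1} yields
\[
[\zeta_a-\delta^*_{\g}\omega,\chi_*\nabla^2y_v]=O(\eps^{n-3+1/8}|a|).
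\]
Since $|\nabla^2y_v|\leq Cw^{-1}$, replacing $\g$ by $\bb$ on the left produces an error of the same order, again by \eqref{small} and \eqref{L1}. With respect to $\bb$, the tensor $\nabla^2y_v$ is trace-free and divergence-free. Integrating by parts and using \eqref{zeta}, we arrive at
\[
c_0\,\eps^{n-3}|a|+\int\nabla^2y_v(\omega^\sharp,\nabla\chi_*)=O(\eps^{n-3+1/8}|a|).
\]
The integral is bounded by $C\sqrt\eps\int w^{-2}|\omega|$, so by \eqref{L1} it can be absorbed on the right. For small $\eps$ this contradicts $a\neq0$.

Thus $a=0$, and Step 2 gives $\beta h=0$ and $\F(\g)=0$. By Lemma \ref{regular}, $(M,g,u/(n-1))$ is a Miao-Tam critical metric with scalar curvature $-n(n-1)$. Its boundary has mean curvature $H=\frac{n-1}k=\frac{2(n-1)}{n-2}\eps$, and $\eps$ is any small positive number. The new collar coordinates do not change the diffeomorphism type of $M$, because for small $t>0$ the level set $\{u=t\}$ is a smooth radial graph over a sphere. Assertion (1) follows from Lemma \ref{regular}, \eqref{small} and interior elliptic estimates.

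\emph{Step 5. Proof of assertion (2).} Let $C_{ijk}$ and $W_{ijkl}$ be the Cotton and Weyl tensors of $g$. We use the tensor $T$ of \cite{BDR}, which is algebraic in $\Ric$ and $df$ and satisfies $T_{ijk}=fC_{ijk}-W_{ijkl}\nabla^lf$ \cite[Lemma 2]{BDR}. We claim that $T\not\equiv0$ for all small $\eps$. Suppose instead that $T\equiv0$ along a sequence $\eps\to0$.

If $n=3$, the Cotton tensor vanishes and $g$ is locally conformally flat. If $n\geq4$, we apply \cite[Proposition 1]{BDR}. It says that the regular level sets of $f$ are umbilic, that their mean curvature and $|\nabla f|$ are locally constant on them, and that $\Ric$ restricts to a multiple of the metric on them. So a collar of $\partial M$ is a warped product whose fibre $\partial M$ is Einstein. By (1) this fibre has positive curvature operator, and so it has constant curvature by Tachibana's theorem \cite{Tach}. The collar is then locally conformally flat, and by analyticity so is $M$.

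In both cases Theorem \ref{thmMT} applies, since $R<0$. As $\partial M$ is a sphere, it shows that $\pi_1(X)=\pi_1(M)$ has at most two elements. On the other hand, by (1) the Einstein metric $g_0$ is locally conformally flat. Hence it is hyperbolic, and $\pi_1(X)$ is infinite. This contradiction proves the claim.

By analyticity, $T$ vanishes on no open set. It does vanish wherever $g$ is conformally flat. It also vanishes wherever $g$ is a warped product over an interval with $f=f(t)$: there \eqref{MT} makes $\Ric$ a combination of $g$ and $dt^2$, and then the formula defining $T$ gives zero. Finally, let $B$ be the Bach tensor. By Lemma 5 and the proof of Theorem 3 in \cite{BDR},
\[
\int_Mf^2B(\nabla f,\nabla f)\,dV_g=-\frac1{2(n-1)}\int_Mf^2|T|^2\,dV_g<0\qquad\text{if }n\geq4,
\]
while $(\dv B)(\nabla f)=\frac1{4f}|T|^2\not\equiv0$ in the interior if $n=3$. This proves (2).
\end{proof}

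Corollary \ref{corA} follows at once, because metrics with the same nonzero scalar curvature and different values of $H$ are not homothetic.

\subsection{Proof of Theorem \ref{thmB}}

\begin{proof}
Let $n=2m$ with $m\geq2$. For $d\geq m+3$, let $X\subset\mathbb{CP}^{m+1}$ be the zero set of
\[
P=z_0^{d-1}z_1+z_1^d+z_2^d+\dots+z_{m+1}^d .
\]
The partial derivatives of $P$ vanish together only at the origin, so $X$ is smooth. It is simply connected by the Lefschetz theorem, and its canonical bundle $K_X=\mathcal O_X(d-m-2)$ is ample. By the theorem of Aubin and Yau \cite[Chapter 11]{Besse}, $X$ has a unique K\"ahler-Einstein metric $g_0$ with $\Ric=-(n-1)g_0$.

Let $G$ be the group of diagonal matrices that fix $z_1$, multiply $z_0$ by a $(d-1)$-th root of unity, and multiply $z_2,\dots,z_{m+1}$ by arbitrary $d$-th roots of unity. It preserves $P$, so it acts isometrically on $(X,g_0)$. It fixes the point $[1:0:\dots:0]\in X$.

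We use a theorem of Koiso \cite{K2} (see \cite[Section 12.J]{Besse}). On a compact K\"ahler-Einstein manifold of negative scalar curvature, every infinitesimal Einstein deformation is anti-Hermitian. Raising an index turns it into a harmonic $(0,1)$-form with values in the holomorphic tangent bundle $T_X$. This gives a $G$-equivariant injection $\ker\Delta_E\to H^1(X,T_X)$, so it suffices to show that $H^1(X,T_X)^G=0$.

The Euler sequence gives $H^1(X,T_{\mathbb{CP}^{m+1}}|_X)=0$. For $m=2$ this uses Serre duality and the surjectivity of the multiplication map $H^0(K_X(-1))^{\oplus4}\to H^0(K_X)$, which holds for $d\geq5$. By the normal bundle sequence, $H^1(X,T_X)$ is therefore a $G$-equivariant quotient of the degree $d$ part of $\mathbb C[z]/(\partial_0P,\dots,\partial_{m+1}P)$. The $G$-invariant monomials of degree $d$ are
\[
z_0^{d-1}z_1,\quad z_1^d,\quad z_2^d,\quad\dots,\quad z_{m+1}^d .
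\]
Each is a linear combination of the polynomials $z_i\partial_iP$. Hence $H^1(X,T_X)^G=0$, and Theorem \ref{thmA} applies.

The complement $M$ of a ball in $X$ is simply connected and has boundary $\Sp^{n-1}$. If $(M,g,f)$ is given by Theorem \ref{thmA}, then $(M,\eps^{-2}g,\eps^{-2}f)$ is again a Miao-Tam critical metric. It is not Bach-flat, and its boundary metric tends to $g_{\Sp}$ in $C^\infty$. Finally, the Euler characteristic of $X$ is $m+2+\big((1-d)^{m+2}-1\big)/d$. It is unbounded in $d$, so we obtain infinitely many homeomorphism types.
\end{proof}

\end{document}
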